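# Nonlinear Mesoscopic Theory of Granular Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial correlations in a freely cooling gas of inelastic hard spheres are calculated beyond the linear regime. We prove that, for weak thermal noise, nonlinear compressible fluctuating hydrodynamics approaches the ballistic flow of an explicit Gaussian velocity field, up to the first caustic of that flow. This gives the momentum and density structure factors in closed form, to all orders in the fluctuation amplitude and with no adjustable parameter. The growth of vortices changes from diffusive to ballistic, and vorticity generates density inhomogeneities through inertia rather than viscous heating.

PACS numbers: 45.70.-n, 05.40.-a, 47.20.-k

A granular gas left to itself cools, develops vortices and finally forms clusters. The standard model is a gas of inelastic hard spheres of unit mass in $d=2$ or $3$ dimensions, with restitution coefficient $\alpha$. We write $\gamma_0=(1-\alpha^2)/2d$.

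Started in equilibrium at density $n$ and temperature $T_0$, the gas first follows the *homogeneous cooling state* (HCS) [1], in which
$$T_H=T_0e^{-2s},\qquad s=\gamma_0\tau=\ln(1+\gamma_0\omega_0t).$$
Here $\tau$ counts collisions per particle and $\omega_0$ is the initial collision frequency. This state is unstable at long wavelengths [2], so thermal fluctuations eventually destroy it.

Van Noije, Ernst, Brito and Orza [3] obtained the velocity correlations from a linear Langevin equation for the vorticity. They found structure on the scale $\xi\sim l_0/\sqrt{\gamma_0}$, where $l_0$ is the mean free path, and an $r^{-d}$ tail. Their incompressibility assumption was removed in [4], and their noise was corrected by kinetic theory in [5]. These theories, and the cooling law derived from them [6], rest on linearized dynamics.

Nonlinear treatments have mostly addressed single modes or small systems, where viscous heating is the leading effect [2,7]. For large systems Burgers dynamics has been conjectured [8]. Closest to this letter is the work of Efrati, Livne and Meerson [9]. They found flow by inertia in one-dimensional numerical solutions and argued for it in higher dimensions. They left unproved that viscous heating does not prevent it, and they did not derive the statistics of the inertial flow from thermal noise.

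Our aim is to carry the correlation functions of [3,4] into the *nonlinear* regime. We keep convection, compression, viscous heating and state-dependent transport coefficients. The small parameter is the noise strength
$$\delta=1/(n\lambda^d),\qquad \lambda=\sqrt{T_0}/(\gamma_0\omega_0)\sim l_0/\gamma_0 .$$
At fixed $\alpha$, the limit $\delta\to0$ is the dilute limit. The mechanism is that a long linear stage selects a smooth Gaussian field, which then seeds a simpler nonlinear motion. Hairer, Lê and Rosati established such a mechanism for the Allen–Cahn equation [10].

Let $s_*\simeq\frac12\ln(1/\delta)$ be the large root of $e^{2s_*}=s_*^{1+d/2}/\delta$, and define
$$h=s_*^{-1/2},\quad \ell=\lambda/h,\quad u_*=\sqrt{T_0/(n\ell^d)},\quad t_*=\ell/u_*,\quad \theta=e^{s-s_*}.\tag{1}$$
Then $\theta=(t+1/\gamma_0\omega_0)/t_*$. We use $\mathbf x=\mathbf r/\ell$ in a periodic box of side $\Lambda$. The fields are $Y=(a,b,\mathbf W)$, with
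$$a=\ln[n(\mathbf r,t)/n],\qquad b=\ln(T/T_H),\qquad \mathbf W=h\mathbf u/\sqrt{T_H}=\theta\mathbf u/u_* .$$
Put $D_s=\partial_s+\mathbf W\cdot\nabla$ and $\Sigma=\nabla\mathbf W+(\nabla\mathbf W)^T-\frac2d(\nabla\cdot\mathbf W)I$. The Navier–Stokes equations of the dilute gas [11], with Langevin forces $f$, become
$$
\begin{aligned}
D_sa&=-\nabla\cdot\mathbf W,\\
D_s\mathbf W&=\mathbf W-h^2e^{-a}\nabla\cdot\big(e^{a+b}I-\nu e^{b/2}\Sigma\big)+\mathbf f_W,\\
D_sb&=2-2e^{a+b/2}-\tfrac2d\nabla\cdot\mathbf W+\tfrac{\nu}{d}e^{-a-b/2}\,\Sigma:\Sigma\\
&\quad+h^2e^{-a-b}\nabla\cdot\big[e^{3b/2}(\kappa\nabla b+\mu\nabla a)\big]+f_b .
\end{aligned}\tag{2}
$$
The constants $\nu=\xi^2/\lambda^2$, $\kappa$ and $\mu$ are the reduced viscosity and heat transport coefficients. We assume $0\le\mu\le\kappa$. In [4] one has $\mu=0$, and kinetic theory gives $\mu/\kappa=O(\gamma_0)$.

A nonlinear mesoscopic theory needs a short-wavelength cutoff. We apply to $\partial_sY$ and $Y(0)$ the projection $P$ onto Fourier modes with $hk\le K$, where $K\sim\lambda/l_0$ is fixed. The limit will not depend on $K$.

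Let subscripts $\mathbf k$ denote coefficients in the orthonormal Fourier basis, and put $\bar k=(1+k^2)^{1/2}$. In the initial equilibrium state $\mathbf W_{\mathbf k}=e^{-s_*}\boldsymbol\zeta_{\mathbf k}$, where $\boldsymbol\zeta$ is a unit Gaussian white noise, while $a_{\mathbf k}$ and $b_{\mathbf k}$ have variances of order $e^{-2s_*}/h^2$. Of the integrated noise $B(s)=\int_0^sf\,ds'$ we require only continuity and
$$\Big\langle\sup_se^{-s/2}|\mathbf B_{W\mathbf k}|^2\Big\rangle\le Ce^{-2s_*}h^2\bar k^2,\qquad
\Big\langle\sup_se^{-s/2}|B_{b\mathbf k}|^2\Big\rangle\le Ce^{-2s_*}h^{-2}.\tag{3}$$
Throughout, $C$ and $c$ are positive constants independent of $\delta$. The Landau–Lifshitz noise of [3,4] satisfies (3), by Doob's inequality on unit time intervals. Colored noise and noise in the cooling rate, both found in [5], are also allowed.

To state the result, split $\boldsymbol\zeta$ into transverse and longitudinal parts and define
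$$\mathbf U_{0\mathbf k}=e^{-\nu_\perp k^2}\boldsymbol\zeta_{\perp\mathbf k}+e^{-\nu_\parallel k^2}\boldsymbol\zeta_{\parallel\mathbf k},\qquad
\nu_\perp=\nu,\quad\nu_\parallel=\nu_l+\tfrac1d,\quad\nu_l=2\nu\big(1-\tfrac1d\big).\tag{4}$$
This is a smooth Gaussian field whose law does not depend on $\delta$. Its *ballistic flow* is
$$\mathbf x=\mathbf y+\theta\mathbf U_0(\mathbf y),\qquad\mathbf U(\mathbf x,\theta)=\mathbf U_0(\mathbf y),\qquad\rho(\mathbf x,\theta)=1/\det(I+\theta\nabla\mathbf U_0).\tag{5}$$
The map $\mathbf y\mapsto\mathbf x$ is a diffeomorphism until the *caustic time* $\theta_c$, when the determinant first vanishes. Along each trajectory let $X$ solve
$$\frac{dX}{d\theta}=\rho+\frac{\nabla\cdot\mathbf U}{d}X-\frac{\nu}{2d\rho}\,\Sigma_U:\Sigma_U\,X^2,\qquad X(0)=0,\tag{6}$$
where $\Sigma_U$ is $\Sigma$ with $\mathbf U$ in place of $\mathbf W$. Set $Y^0=(\ln\rho,\,-2\ln(X/\theta),\,\theta\mathbf U)$. Distances are measured in the norms
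$$\|Y\|_m^2=\sum_{\mathbf k}\bar k^{2m}\big(|a_{\mathbf k}|^2+|b_{\mathbf k}|^2+\bar k^2|\mathbf W_{\mathbf k}|^2\big).$$

**Theorem.** *Fix $\Lambda$, $\theta_1>0$ and $p>0$. There is a constant $C$ such that, for all small $\delta$, the following holds on the event $\theta_c>\theta_1$, apart from a set of probability at most $p$. The solution of (2) exists from $s=0$ until $\theta=\theta_1$, and throughout this interval*
$$\|Y-Y^0\|_3\le Ch\,\theta^{3/4}.\tag{7}$$

Thus, at any fixed $0<\theta<\theta_c$, the flow field, density and temperature converge uniformly in space, at the rate $[\ln(1/\delta)]^{-1/2}$. The Langevin forces drop out, and the pattern is fixed by the initial momentum fluctuations alone. The proof has four steps.

*(i) The spectrum.* Use the amplitudes $(a_{\mathbf k},b_{\mathbf k},\mathbf V=\bar k\mathbf W_{\mathbf k})$, and put $\mathbf e=\mathbf k/\bar k$, $\beta=h\bar k$ and $q=hk=\beta|\mathbf e|$. The linear part of (2) is
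$$
\begin{aligned}
\partial_sa&=-i\mathbf e\cdot\mathbf V,\\
\partial_sb&=-(1+\kappa q^2)b-(2+\mu q^2)a-\tfrac2d\,i\mathbf e\cdot\mathbf V,\\
\partial_s\mathbf V&=(1-\nu q^2)\mathbf V-i\beta^2\mathbf e\,(a+b)-\nu\big(1-\tfrac2d\big)\beta^2\mathbf e\,(\mathbf e\cdot\mathbf V).
\end{aligned}
$$
Its matrix $M(\mathbf e,\beta)$ is a polynomial on the compact set $|\mathbf e|\le1$, $0\le\beta\le K+1$.

The transverse eigenvalue is $z_\perp=1-\nu q^2$. The three longitudinal eigenvalues depend only on $q$. Any of them with $\mathrm{Re}\,z\ge1$ must satisfy
$$z-1+q^2\Phi(z)=0,\qquad\Phi(z)=\nu_l-\frac Az+\frac{A'}{z+\sigma},\tag{8}$$
where $\sigma=1+\kappa q^2$, $A=(2+\mu q^2)/\sigma-1$ and $A'=A+1+2/d>0$. Note that $A\sigma\le1$, because $\mu\le\kappa$.

For $q>0$ there is no such root, because it would have $\mathrm{Re}\,\Phi>0$:

- If $A\le0$, this is immediate.
- If $A>0$ and $z$ is real, then $A'z/(z+\sigma)\ge A'/(1+\sigma)>A$.
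- If $A>0$ and $z$ is not real, the imaginary part of (8) gives $A'/|z+\sigma|^2>A/|z|^2$. Hence $\mathrm{Re}\,\Phi>\nu_l+A'\sigma/|z+\sigma|^2$.

At $q=0$ the longitudinal eigenvalues are $1$, $0$ and $-1$. By (8), the first continues as $z_\parallel=1-\nu_\parallel q^2+O(q^4)$. So for $q$ below some $q_0$ we have $z_\perp,z_\parallel\ge1/2$ and
$$e^{sM}=e^{sz_\perp}\Pi_\perp+e^{sz_\parallel}\Pi_\parallel+O(e^{s/4}),\tag{9}$$
with uniformly bounded spectral projections. Here $\Pi_\perp$ extracts $\mathbf V_\perp$. Up to $O(\beta^2)$, $\Pi_\parallel$ equals its value at $\beta=0$, which is the map
$$(a,b,\mathbf V)\mapsto\big(-i\mathbf e\cdot\mathbf V,\ (1-\tfrac1d)\,i\mathbf e\cdot\mathbf V,\ \mathbf V_\parallel\big).$$
Using compactness for $q\ge q_0$, we obtain on the whole set
$$|e^{sM}|\le Ce^{s(1-cq^2)},\tag{10}$$
where $c$ may be taken so small that $cq^2\le1/2$.

*(ii) The linear stage.* The linearized Langevin equation has the solution
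$$Y_L(s)=e^{sM}Y(0)+B(s)+\int_0^se^{(s-s')M}MB(s')\,ds' .$$
Let $Y_1=\big(-\nabla\cdot\mathbf U_0,\,(1-\frac1d)\nabla\cdot\mathbf U_0,\,\mathbf U_0\big)$. We claim that for every $m$ and all $\theta\le\theta_1$,
$$\|Y_L-\theta Y_1\|_m\le\mathcal C_mh\,\theta^{3/4},\tag{11}$$
where $\langle\mathcal C_m^2\rangle$ is bounded uniformly in $\delta$.

By (3) there are random numbers $N_{\mathbf k}\ge|\boldsymbol\zeta_{\mathbf k}|$, with $\langle N_{\mathbf k}^2\rangle\le C$, such that
$$|a_{\mathbf k}(0)|+|b_{\mathbf k}(0)|+e^{-s/4}|B_{b\mathbf k}|\le e^{-s_*}N_{\mathbf k}/h,\qquad e^{-s/4}|\mathbf B_{W\mathbf k}|\le e^{-s_*}h\bar kN_{\mathbf k}.$$
By (10), each amplitude of $Y_L$ is then at most $C\theta e^{-cq^2s}N_{\mathbf k}/h$. There are $O(h^{-d})$ modes, all with $\bar k\le C/h$. Since $s_*=h^{-2}$, a factor $e^{-cs_*}$ outweighs every power of $1/h$.

For $s\le s_*/2$ we have $\theta\le e^{-s_*/8}\theta^{3/4}$, which gives (11).

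For $s\ge s_*/2$, three contributions carry a factor $\theta e^{-cs_*}$: the modes of $Y_L$ and $\theta Y_1$ with $q>q_0$, the term $B(s)$, and the remainder in (9). What is left of $Y_L$ is
$$\theta\sum_{j=\perp,\parallel}e^{s(z_j-1)}\Big[\Pi_j\big|_{\beta=0}(0,0,\bar k\boldsymbol\zeta_{\mathbf k})+O(h\bar k^3N_{\mathbf k})\Big].$$
Indeed, the scalar sources, of size $1/h$, enter only through the $O(\beta^2)$ part of $\Pi_\parallel$, and the noise integral converges because $z_j\ge1/2$.

Since $sh^2=1+h^2\ln\theta$, we have $e^{s(z_j-1)}\le e^{-ck^2}$ and
$$\big|e^{s(z_j-1)}-e^{-\nu_jk^2}\big|\le Ch^2(1+|\ln\theta|)\,\bar k^4e^{-ck^2}.$$
Replacing $e^{s(z_j-1)}$ by $e^{-\nu_jk^2}$ in the leading term yields exactly $\theta Y_1$. The errors are square summable against any power of $\bar k$, which proves (11).

*(iii) An approximate solution.* Write (2) as
$$\partial_sY=MY+P\,\mathcal N(Y)+f,\qquad M=M_0+h^2M_1,\qquad\mathcal N=\mathcal N_0+h^2\mathcal N_1,$$
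where $\mathcal N_0$ and $\mathcal N_1$ are at least quadratic in $Y$. Since $\partial_s=\theta\partial_\theta$, substitution of (5) and (6) shows that $\partial_sY^0=M_0Y^0+\mathcal N_0(Y^0)$.

For $0<\theta<\theta_c$ the solution of (6) is positive, because $dX/d\theta=\rho>0$ wherever $X=0$. It is finite, because the quadratic term is nonpositive. Moreover $X/\theta$ is smooth and equals $1$ at $\theta=0$. Taylor expansion therefore gives
$$Y^0=\theta Y_1+R,\qquad M_0Y_1=Y_1,\qquad\|R\|_m\le C\theta^2 .$$

From here on, constants depend on the sample only through $\mathcal C_5$ and finitely many norms of $Y^0$ on $[0,\theta_1]$. On the event $\theta_c>\theta_1$ these norms are finite and have a law independent of $\delta$. Hence all the constants stay below a fixed bound outside a set of probability $p$.

As in nonlinear instability proofs [12], we add the nonlinear remainder to the linear solution. Put $Y_A=Y_L+PR$. By (11) and $\|(1-P)R\|_5\le Ch\|R\|_6$,
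$$\|Y_A-Y^0\|_5\le Ch\theta^{3/4},\qquad\|Y_A\|_5\le C\theta^{3/4}.\tag{12}$$
The difference $Z=Y-Y_A$ starts at $-PR(0)$ and obeys an equation without noise:
$$
\begin{aligned}
\partial_sZ&=MZ+P[\mathcal N(Y)-\mathcal N(Y_A)]+\mathcal F,\\
\mathcal F&=P[\mathcal N_0(Y_A)-\mathcal N_0(Y^0)]+h^2P[\mathcal N_1(Y_A)+M_1R].
\end{aligned}\tag{13}
$$
For $d\le3$ the Sobolev spaces $H^m$ with $m\ge2$ are algebras, and smooth functions act on them as locally Lipschitz maps. The nonlinear terms contain at most two derivatives. So (12) gives $\|\mathcal F\|_3\le Ch\theta^{3/2}$.

*(iv) Stability.* By (10), the matrix
$$H(\mathbf e,\beta)=\int_0^\infty e^{-5s/2}e^{sM^\dagger}e^{sM}\,ds$$
is smooth and positive definite, and it satisfies $M^\dagger H+HM\le\frac52H$. Define the Fourier multiplier $\Xi=\bar k^3H^{1/2}\,\mathrm{diag}(1,1,\bar kI)$. Then $\mathcal H=\|\Xi Z\|_{L^2}$ is equivalent to $\|Z\|_3$, uniformly in $h$. The term $MZ$ contributes at most $\frac54\mathcal H$ to $d\mathcal H/ds$.

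We estimate the other terms for as long as $\mathcal H\le\theta^{3/4}$. The convective terms in (13) are $\mathbf Z_W\cdot\nabla Y_A$ and $\mathbf W\cdot\nabla Z$. The first has norm at most $C\theta^{3/4}\mathcal H$. For the second, integration by parts gives
$$\mathrm{Re}\,(\Xi Z,\mathbf W\cdot\nabla\Xi Z)=-\tfrac12\int(\nabla\cdot\mathbf W)|\Xi Z|^2,$$
so only a commutator remains, which we bound in the usual way [13].

Below the cutoff, the $\mathbf k$-gradients of $\mathbf e$ and $\beta$ are $O(1/\bar k)$. A column of $\Xi$ of order $m$ ($m=3$ for $a,b$ and $m=4$ for $\mathbf W$) therefore changes between $\mathbf k$ and $\mathbf k'$ by at most
$$C|\mathbf k-\mathbf k'|\big(\bar k'^{\,m-1}+|\mathbf k-\mathbf k'|^{m-1}\big).$$
Young's inequality and $\sum_{\mathbf k}k|g_{\mathbf k}|\le C\|g\|_{H^3}$ then give
$$\|P[\Xi,\mathbf W\cdot\nabla]Z\|_{L^2}\le C\|\mathbf W\|_{H^4}\|Z\|_3\le C\theta^{3/4}\mathcal H .$$

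The rest of $\mathcal N_0$ is a smooth function of $(a,b,\nabla\mathbf W)\in H^3$. In $h^2\mathcal N_1$ we use that $h\nabla$ is bounded by $K$ on the range of $P$. In the $b$ equation the two factors $h$ absorb the two gradients. In the $\mathbf W$ equation one factor absorbs a gradient, and the other pays for the extra $\bar k$ in the norm. All these terms are at least quadratic, so their differences are also at most $C\theta^{3/4}\mathcal H$. Altogether,
$$\frac{d\mathcal H}{ds}\le\Big(\tfrac54+C\theta^{3/4}\Big)\mathcal H+Ch\theta^{3/2},\qquad\mathcal H(0)\le Ce^{-2s_*}.$$

Because $ds=d\theta/\theta$, the integrals $\int\theta^{3/4}ds$ and $\int\theta^{3/2-5/4}ds$ are bounded uniformly in $\delta$. Gronwall's inequality yields $\mathcal H\le Ch\theta^{5/4}$. For small $h$ this is strictly less than $\theta^{3/4}$, so the solution and the estimate extend to $\theta_1$. Together with (12), this proves (7). ∎

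We now turn to the structure factors. Let $S_{nn}$ be that of the density, in units of $n^2\ell^d$. Let $S_{\alpha\beta}$ be that of the momentum density divided by $n$, in units of $T_0/n$. The latter corresponds to the pair sums measured in [3], and it reduces to the velocity structure factor in the linear regime.

For the flow (5), the Fourier amplitudes of $\rho$ and $\rho\mathbf U$ are
$$\int d\mathbf y\,\{1,\mathbf U_0(\mathbf y)\}\,e^{-i\mathbf k\cdot[\mathbf y+\theta\mathbf U_0(\mathbf y)]}.$$
Let $G^0_{\alpha\beta}(\mathbf y)$ be the covariance of $\mathbf U_0$, with $G^0(0)=g_0I$, and put $\Gamma=g_0I-G^0(\mathbf y)$. The sum and the difference of $\mathbf U_0(\mathbf y)$ and $\mathbf U_0(0)$ are independent Gaussian vectors, with covariances $2(g_0I+G^0)$ and $2\Gamma$. Only the difference enters the phase. Averaging gives, for $\mathbf k\ne0$,
$$S_{nn}(k,\theta)=\int d\mathbf y\,e^{-i\mathbf k\cdot\mathbf y-\theta^2\mathbf k\cdot\Gamma\cdot\mathbf k},\tag{14}$$
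$$S_{\alpha\beta}(\mathbf k,\theta)=\int d\mathbf y\,e^{-i\mathbf k\cdot\mathbf y-\theta^2\mathbf k\cdot\Gamma\cdot\mathbf k}\Big[G^0_{\alpha\beta}(\mathbf y)+\theta^2(\Gamma\cdot\mathbf k)_\alpha(\Gamma\cdot\mathbf k)_\beta\Big].\tag{15}$$
Such averages are familiar from the Zel'dovich approximation in cosmology [14]. What is new is that they govern the granular gas, with the rotational field (4) and the scales (1).

In infinite space, the constant limit of the $\Gamma$-dependent factors at large $y$ is to be subtracted. For $d=2$, the components of $G^0$ along and across $\mathbf y$ are the long-time forms of those in [4]:
$$G^0_{\parallel,\perp}(y)=\frac{e^{-y^2/8\nu_{\parallel,\perp}}}{8\pi\nu_{\parallel,\perp}}\pm\frac{e^{-y^2/8\nu_\parallel}-e^{-y^2/8\nu_\perp}}{2\pi y^2}.\tag{16}$$

Equations (14) and (15) apply to the solutions of (2) in the following sense. Discard the runs with $\theta_c\le\theta$, and those in which the scaled density or momentum density differs somewhere by more than $1$ from (5). By (7), the discarded fraction tends to $P_c=\mathrm{Prob}(\theta_c\le\theta)$ as $\delta\to0$. By dominated convergence, the average over the remaining runs tends to the ballistic average conditioned on $\theta_c>\theta$.

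The ballistic amplitudes are bounded by $\Lambda^d$ and $\int|\mathbf U_0|$. By the Schwarz inequality, dropping the condition therefore costs at most $C\Lambda^dP_c^{1/2}$. Now $\theta_c\ge1/\max|\nabla\mathbf U_0|$, and the maximum of a smooth Gaussian field over a unit cell has a Gaussian tail [15]. Hence $P_c\le C\Lambda^de^{-c/\theta^2}$ for $\Lambda\ge1$.

The covariance in the box is the periodic sum of the infinite-space covariance, which decays as a Gaussian. Finite-size corrections are thus $O(e^{-c\Lambda^2})$. For $\Lambda\sim1/\theta$ both errors are $O(e^{-c/\theta^2})$, so the infinite-space forms of (14) and (15) are exact *to all orders* in $\theta$.

At $\theta=0$, Eq. (15) gives $S_\perp=e^{-2\nu k^2}$, the long-time form of the result of [3]. The proof also locates the end of the linear regime. It gives
$$\|Y-Y_L\|_3\le C(\theta^2+h\theta^{5/4}),$$
while $Y_L$ itself is of order $\theta$. The linear theory therefore holds for all $t\ll t_*$.

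This is later than the crossover time $\tau_{\rm cr}$ at which the energy leaves the HCS law, which was the validity criterion of [3]. The flow energy per component, $\frac12g_0u_*^2$, overtakes $\frac12T_H=u_*^2/(2s_*\theta^2)$ already at $\theta=(g_0s_*)^{-1/2}$. That is $\ln(g_0s_*)/2\gamma_0$ collisions before $t_*$.

Beyond the linear regime, the $k^2$ term of (15) is exactly quadratic in $\theta$. For $\mathbf k$ along axis 2,
$$S_\perp=1-k^2\Big\{2\nu+\theta^2\Big[g_0-\int d\mathbf y\,\big(G^0_{11}G^0_{22}+(G^0_{12})^2\big)\Big]\Big\}+O(k^4).$$
For $d=2$ one has $g_0=(1/\nu+1/\nu_\parallel)/16\pi$. By Parseval's identity the integral equals $\frac14\int\frac{d\mathbf k}{(2\pi)^2}\big(e^{-2\nu k^2}+e^{-2\nu_\parallel k^2}\big)^2$. Hence $S_\perp=1-k^2L^2+O(k^4)$, with
$$L^2=2\nu+\theta^2\Big[\frac{3g_0}4-\frac1{16\pi(\nu+\nu_\parallel)}\Big].\tag{17}$$

For weak inelasticity, $\nu_\parallel\gg\nu$, this reads $2\xi^2\gamma_0\tau+\frac34\langle u_x^2\rangle t^2$ in physical units. The first term is the diffusive growth found in [3], and the second is a *ballistic* growth absent from the linear theory.

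The $r^{-d}$ tail is not affected. For $\nu_\parallel\to\infty$ it comes from the singular limit $\delta_{\alpha\beta}-\hat k_\alpha\hat k_\beta$ of $S_{\alpha\beta}$ at small $k$, and the $\theta$-dependent part of (15) is $O(k^2)$.

For the density, Eq. (14) gives
$$S_{nn}=\theta^2k^2(1-\theta^2g_0k^2)\,e^{-2\nu_\parallel k^2}+\frac{\theta^4}2\int d\mathbf y\,e^{-i\mathbf k\cdot\mathbf y}(\mathbf k\cdot G^0\cdot\mathbf k)^2+O(\theta^6).\tag{18}$$
The leading term is the linear clustering instability. The integral survives for purely transverse $\mathbf U_0$, so it describes the enslaving of the density by the vorticity. Its origin is inertial. Viscous heating does change the temperature by a factor of order one, through the last term of (6), but the resulting pressure force is only $O(h^2)$. In the weak-noise limit, and before the first caustic, this settles the question left open in [9]. Single-mode analyses cannot see the effect, because $\mathbf U_0\cdot\nabla\mathbf U_0=0$ for a plane shear wave.

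Three restrictions should be kept in mind.

1. The starting point is the mesoscopic equation (2) with its cutoff, not the particle dynamics.
2. Nothing is proved beyond $\theta_c$. At fixed $\theta$ an infinite system always contains rare caustics, so the closed forms carry the exponentially small error given above.
3. Convergence is logarithmic in $\delta$. Comparing the sound crossing time of a vortex with $t$ suggests, heuristically, that $\gamma_0s_*\gg1$ is needed. The simulations of [3] at $\alpha=0.9$ have $\gamma_0s\approx0.15$ at crossover, and we claim no quantitative agreement with them. Dilute, strongly inelastic gases would be the natural test.

Finally we return to the incompressibility assumption. Suppose it is imposed as in [3], but with the convective term retained. Then $a=b=0$, the projection $P$ also removes longitudinal modes, and $\nu$ may be the Enskog value at any density, with $\delta$ regarded as a free parameter.

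Steps (i)–(iv) apply with the scalar $M=1-\nu q^2$, with $\mathcal N$ the transverse part of $-\mathbf W\cdot\nabla\mathbf W$, and with $R=\theta(\mathbf U-\mathbf U_0)$. The bound (7) follows again. Now $\mathbf U$ solves the *incompressible Euler equation*, started from the transverse part of (4), and $\theta_c$ is the lifetime of that smooth solution. For $d=2$ this lifetime is infinite [13], so the result holds for every $\theta$.

The two limits agree for $\theta\to0$ and $\nu_\parallel\gg\nu$, but they separate at the first nonlinear order. Even for transverse $\mathbf U_0$, the flow (5) acquires the divergence $-\theta\,\mathrm{tr}[(\nabla\mathbf U_0)^2]+O(\theta^2)$. For sufficiently weak noise, incompressibility is therefore lost together with linearity, at $t\sim t_*$, however small the inelasticity.

---

[1] P. K. Haff, J. Fluid Mech. **134**, 401 (1983).

[2] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993); S. McNamara, Phys. Fluids A **5**, 3056 (1993).

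[3] T. P. C. van Noije, M. H. Ernst, R. Brito and J. A. G. Orza, Phys. Rev. Lett. **79**, 411 (1997).

[4] T. P. C. van Noije, M. H. Ernst and R. Brito, Phys. Rev. E **57**, R4891 (1998); T. P. C. van Noije and M. H. Ernst, Phys. Rev. E **61**, 1765 (2000).

[5] J. J. Brey, P. Maynar and M. I. García de Soria, arXiv:0903.5162 (2009) and arXiv:1101.2415 (2011).

[6] R. Brito and M. H. Ernst, Europhys. Lett. **43**, 497 (1998).

[7] J. J. Brey, M. J. Ruiz-Montero and D. Cubero, Phys. Rev. E **60**, 3150 (1999); R. Soto, M. Mareschal and M. Malek Mansour, cond-mat/0002408; J. Wakou, R. Brito and M. H. Ernst, cond-mat/0103086; J. J. Brey, A. Domínguez, M. I. García de Soria and P. Maynar, cond-mat/0511595.

[8] E. Ben-Naim, S. Y. Chen, G. D. Doolen and S. Redner, Phys. Rev. Lett. **83**, 4069 (1999).

[9] E. Efrati, E. Livne and B. Meerson, Phys. Rev. Lett. **94**, 088001 (2005). For quasi-one-dimensional particle simulations see B. Meerson and A. Puglisi, Europhys. Lett. **70**, 478 (2005).

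[10] M. Hairer, K. Lê and T. Rosati, *The Allen–Cahn equation with generic initial datum*, arXiv:2201.08426.

[11] J. J. Brey, J. W. Dufty, C. S. Kim and A. Santos, Phys. Rev. E **58**, 4638 (1998).

[12] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).

[13] A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow* (Cambridge University Press, 2002), Ch. 3.

[14] P. Schneider and M. Bartelmann, Mon. Not. R. Astron. Soc. **273**, 475 (1995); A. N. Taylor and A. J. S. Hamilton, astro-ph/9604020. For density-weighted velocities see arXiv:1509.08232.

[15] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Ch. 2 (Borell–TIS inequality).
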